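\documentclass[oneside,a4paper,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,geometry,enumitem}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}

\title{Almost all Finsler metrics have maximal holonomy group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\F}{\mathcal F}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\ihol}{\mathfrak{hol}^*}
\newcommand{\X}[1]{\mathfrak X(#1)}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Id}{Id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{property}[theorem]{Property}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
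\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
For a $C^3$-open and $C^\infty$-dense set of Finsler metrics on any connected manifold, we prove that the restricted holonomy group is dense in the identity component of the diffeomorphism group of the indicatrix. This settles a conjecture of Hubicska, Matveev and Muzsnay. Passing to the closure is necessary, since the holonomy group itself is always meagre.
\end{abstract}

\maketitle

\section{Introduction}

The canonical parallel translation of a Finsler manifold $(M,F)$ preserves the norm, but in general it is not linear. The holonomy group $\Hol_x(F)$ is therefore a group of diffeomorphisms of the indicatrix $\I_x$. Contractible loops give the restricted holonomy group $\Hol^0_x(F)$, which lies in the identity component $\Diff_0(\I_x)$. We call the holonomy \emph{maximal} if $\Hol^0_x(F)$ is dense in $\Diff_0(\I_x)$ in the $C^\infty$-topology.

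Riemannian holonomy groups are finite-dimensional, and their classification goes back to M.~Berger \cite{Berger}. Berwald and Landsberg metrics also have finite-dimensional holonomy \cite{Szabo,Kozma}. At the other extreme, Z.~Muzsnay and P.~T.~Nagy \cite{MN} found surfaces with maximal holonomy, and further ones were given in \cite{HMRanders}. A.~Mezrag and Z.~Muzsnay \cite{MM} proved maximality in all dimensions for spherically symmetric projective metrics of nonzero constant curvature, such as the standard Funk metric. All these examples are projectively flat and have constant curvature.

The generic case was studied by B.~Hubicska, V.~S.~Matveev and Z.~Muzsnay \cite{HMM}. They showed that the holonomy group is infinite-dimensional for a set of metrics which is open and dense in the $C^m$-topology, $m\ge 8$. They conjectured that generically it is the full diffeomorphism group of the indicatrix. We determine the closure of the generic holonomy group, and we lower the bound on $m$ to $3$.

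\begin{theorem}\label{thm:main}
Let $M$ be a connected manifold of dimension $n\ge2$ and $\F$ the space of smooth Finsler metrics on $M$. There is a subset $\widetilde\F\subset\F$, open and dense in the $C^m$-topology for every $3\le m\le\infty$, such that
\[
\overline{\Hol^0_x(F)}=\Diff_0(\I_x)\qquad\text{for all }F\in\widetilde\F,\ x\in M.
\]
For these metrics, the closure of $\Hol_x(F)$ is $\Diff_0(\I_x)$ if $M$ is orientable. Otherwise it is $\Diff_0(\I_x)\cup r\Diff_0(\I_x)$, where $r$ is induced by a linear reflection of $T_xM$.
\end{theorem}

We use the strong Whitney topologies on $\F$, but $\widetilde\F$ is open even in the compact-open $C^3$-topology. Note that the curvature involves four derivatives of $F$, so it is not controlled in this topology. With more derivatives, maximality can be read off from the infinitesimal holonomy algebra $\ihol_x(F)$, at all points simultaneously.

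\begin{theorem}\label{thm:local}
There are a number $s=s(n)$ and a subset $\F^*\subset\F$, open and dense in the $C^m$-topology for every $s\le m\le\infty$, such that $\ihol_x(F)$ is dense in $\X{\I_x}$ for every $F\in\F^*$ and every $x\in M$. In particular, the restriction of $F$ to any connected open set has maximal holonomy.
\end{theorem}

The next result shows how little room is left in Theorem \ref{thm:main}.

\begin{theorem}\label{thm:sharp}\
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every Finsler metric, $\Hol_x(F)$ is a meagre subset of $\Diff(\I_x)$. In particular, it never contains $\Diff_0(\I_x)$.
\item On the torus $\mathbb T^n$ there is a nonempty $C^\infty$-open set of Finsler metrics, each of which is a $C^1$-limit of metrics whose holonomy group has a fixed point.
\end{enumerate}
\end{theorem}

By (a), the conjecture of \cite{HMM} has to be understood up to closure, as maximality is in \cite{MN,MM}. By (b), Theorem \ref{thm:main} becomes false if $3$ is replaced by $1$. We do not know whether $3$ can be replaced by $2$.

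The proof has three parts. In Section \ref{sec:alg} we reduce the density of a Lie algebra of vector fields to conditions on finite jets. In Section \ref{sec:pert} we show that perturbations of high order in $x$ change the jets of the derivatives of the curvature arbitrarily. In Section \ref{sec:stab} we find elements of the holonomy algebra whose $1$-jets at one point depend continuously on $F$ in the $C^3$-topology. These parts are put together in Section \ref{sec:proofs}.

The first part gives a Stone--Weierstrass theorem for vector fields. Following \cite{HMM}, a set of vector fields is \emph{$k$-jet generating} at $p$ if its elements realise every $k$-jet of a vector field at $p$. By \cite[Theorem 1.2]{HMM}, a Lie algebra which is $3$-jet generating at one point is infinite-dimensional.

\begin{theorem}\label{thm:SW}
A Lie algebra $\g$ of vector fields on a closed manifold $S$ is $C^\infty$-dense in $\X S$ if and only if
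\begin{enumerate}[label=\textup{(\roman*)}]
\item $\g$ is $3$-jet generating at every point, and
\item for all $p\ne q$ there is $X\in\g$ with $X(p)=0$ and $X(q)\ne0$.
\end{enumerate}
\end{theorem}

The projective algebra of the circle shows that $2$-jets do not suffice. The key ingredient is a polynomial, discovered by Yu.~P.~Razmyslov \cite{Raz}, which recovers functions from vector fields. It allows us to apply L.~Nachbin's approximation theorem \cite{Nachbin}, which was used in \cite{MM} for explicit algebras. For particular generating systems of dense Lie algebras of vector fields, see \cite{JC} and the account of A.~M.~Lukatskii's work given there.

\section{Preliminaries}

Throughout, $M$ is connected and $d=n-1$.

\subsection{Finsler manifolds, connection}

A \emph{Finsler metric} is a positively $1$-homogeneous function $F$ on $TM$, smooth and positive off the zero section, such that $g_{ij}=E_{y^iy^j}$ is positive definite, where $E=\frac12F^2$. We identify the indicatrix $\I_x=\{F(x,\cdot)=1\}$ with the sphere of rays in $T_xM$. Then the bundle $\I M$ does not depend on $F$, and a $1$-homogeneous vector field on $T_xM\setminus\{0\}$ induces a vector field on $\I_x$. Dividing by a fixed metric, we regard $\F$ as an open subset of $C^\infty(\I M)$.

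The geodesic spray is $\mathcal G=y^k\partial_{x^k}-2G^k\partial_{y^k}$, where
\begin{equation}\label{eq:G}
2g_{li}G^i=y^kE_{x^ky^l}-E_{x^l}.
\end{equation}
The Berwald connection has the coefficients $N^i_j=\partial G^i/\partial y^j$, and its horizontal distribution is spanned by $\delta_j=\partial_{x^j}-N^i_j\partial_{y^i}$. Differentiating \eqref{eq:G} in $y^j$ gives
\begin{equation}\label{eq:N}
2g_{li}N^i_j=\mathcal G(g_{lj})+E_{x^jy^l}-E_{x^ly^j}.
\end{equation}
Thus $G$ depends on the $2$-jet of $F$, and the matrix $N=(N^i_j)$ on its $3$-jet.

\subsection{Parallel translation and curvature}

The parallel translation $P_c$ along a piecewise smooth curve $c$ is defined by the equation $\dot Y=-N(c,Y)\dot c$. We write $P_t$ for the translation along $c|_{[0,t]}$. The curvature vector fields are $R(u,v)=u^jv^kR_{jk}$, where
\begin{equation}\label{eq:R}
R_{jk}=[\delta_j,\delta_k]=\bigl(\delta_kN^i_j-\delta_jN^i_k\bigr)\partial_{y^i}.
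\end{equation}
The covariant derivative of a vertical vector field $\xi$ in the direction $\dot c(0)$ is $\frac{d}{dt}\big|_0P_t^*\xi$.

Let $c_s$ be a smooth variation of $c=c_0$ with $c_s(0)=x$. Put $J=\partial_s|_0c_s$, and let $P_{s,t}$ be the translation along $c_s|_{[0,t]}$. Consider the contractible loop which follows $c_s$ up to time $t$, goes to $c(t)$ along $\sigma\mapsto c_\sigma(t)$, and returns along $c$. The derivative of its holonomy at $s=0$ is a vector field $\zeta_t$ on $\I_x$. In a chart,
\begin{equation}\label{eq:zeta}
\zeta_t(y)=DP_t(y)^{-1}\Bigl(\partial_s|_0P_{s,t}(y)+N\bigl(c(t),P_t(y)\bigr)J(t)\Bigr).
\end{equation}
Under the map $(s,t,y)\mapsto(c_s(t),P_{s,t}(y))$, the field $\partial_t$ is horizontal and the vertical part of $\partial_s$ at $s=0$ is $\zeta_t$. Hence $[\partial_t,\partial_s]=0$ gives
\begin{equation}\label{eq:var}
\partial_t\zeta_t=-P_t^*R\bigl(\dot c(t),J(t)\bigr).
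\end{equation}

\subsection{The holonomy group and the holonomy algebra}

Let $\mathfrak t_x$ be the set of vector fields $\frac d{ds}\big|_0P_{c_s}$, where $c_s$ is a smooth family of piecewise smooth contractible loops at $x$ with $P_{c_0}=\mathrm{id}$. Concatenation of loops shows that $\mathfrak t_x$ is a vector space. We denote its closure in $\X{\I_x}$ by $\h_x=\h_x(F)$. The \emph{infinitesimal holonomy algebra} $\ihol_x(F)$ is the Lie algebra generated by the curvature vector fields and their iterated covariant derivatives at $x$. The following facts are essentially those of \cite{HMTangent} and \cite[Section 3]{MM}.

\begin{property}\label{prop:hol}\
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\h_x$ is a Lie algebra, and $P_c$ maps $\h_{c(0)}$ onto $\h_{c(1)}$.
\item The flows of the elements of $\h_x$ lie in $\overline{\Hol^0_x(F)}$ and preserve $\h_x$.
\item $\ihol_x(F)\subset\h_x$.
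\item If $\h_x=\X{\I_x}$ for one $x$, then $\overline{\Hol_x^0(F)}=\Diff_0(\I_x)$ for all $x$.
\end{enumerate}
\end{property}

\begin{proof}
Conjugating loops by $c$ gives the second claim of (1). Let $X=\frac d{ds}\big|_0\phi_s\in\mathfrak t_x$, where $\phi_s=P_{c_s}$, and let $Y\in\h_x$. Then $[X,Y]=\frac d{ds}\big|_0\phi_s^*Y\in\h_x$, and (1) follows by continuity. Euler's method, applied on each jet bundle, gives $(\phi_{t/k})^k\to\exp tX$ in $C^\infty$ as $k\to\infty$. This and continuity prove (2).

Since $\zeta_t\in\mathfrak t_x$, the right-hand side of \eqref{eq:var} lies in $\h_x$. Dividing it by $t$ and letting $t\to0$, we get $R(u,v)\in\h_x$ for all $x,u,v$. By (1), the same holds for the covariant derivatives, which proves (3). Finally, each element of $\Diff_0(\I_x)$ is the time-one map of a time-dependent vector field, hence a limit of products of autonomous flows. So (4) follows from (1) and (2).
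\end{proof}

\section{On $3$-jet generating algebras of vector fields}\label{sec:alg}

Let $W_k$, $k\ge-1$, be the space of vector fields on $\R^d$ whose components are homogeneous polynomials of degree $k+1$. We say that its elements have \emph{weight} $k$. Then $[W_k,W_l]\subset W_{k+l}$. Let $\mathsf e=x^i\partial_i$ be the Euler field and $\mathfrak p=\{\ell\,\mathsf e:\ell\text{ linear}\}\subset W_1$. The projective algebra $\mathfrak s=W_{-1}\oplus W_0\oplus\mathfrak p$ is isomorphic to $\mathfrak{sl}(d+1,\R)$. Its dimension is
\[
\nu=d^2+2d.
\]

The following proposition and the method of its proof are due to Razmyslov \cite{Raz,RazBook}. We give a proof of the form that we need.

\begin{proposition}\label{prop:raz}
There are a real noncommutative polynomial $f(z_1,\dots,z_r)$ without constant term and a nonzero polynomial function $\varphi$ of $r$-tuples of $2$-jets such that
\[
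f(\ad X_1,\dots,\ad X_r)\,Y=\varphi(j^2X_1,\dots,j^2X_r)\,Y
\]
for all smooth vector fields $X_1,\dots,X_r,Y$ on an open subset of $\R^d$.
\end{proposition}

\begin{proof}
Call a multilinear noncommutative polynomial \emph{balanced} if its variables are divided into blocks of size $\nu$ and it is alternating in each block.

\emph{Step 1: a balanced polynomial gives an operator of order zero.} Let $f$ be balanced. The value of $f(\ad X_1,\dots,\ad X_r)Y$ at $0$ is multilinear in finite jets of the arguments, so it suffices to compute it for monomial vector fields. It vanishes unless the monomials in each block are distinct and the total weight of $X_1,\dots,X_r,Y$ is $-1$. There are $d$ monomials of weight $-1$ and $d^2$ of weight $0$. Hence $\nu$ distinct monomials have total weight at least $0$, and equality forces all their weights to be at most $1$. So a nonzero value requires that $Y$ has weight $-1$ and every $X_i$ has weight at most $1$. By translation invariance,
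\begin{equation}\label{eq:B}
f(\ad X_1,\dots,\ad X_r)\,Y=B(j^2X_1,\dots,j^2X_r)\,Y
\end{equation}
at every point, where $B$ is multilinear with values in $\End(\R^d)$.

\emph{Step 2: for some balanced $f$, the map $B$ takes the value $\Id$.} The algebra $\mathfrak k=\mathfrak{su}(d+1)$ has the same complexification as $\mathfrak s$. Let $e_1,\dots,e_\nu$ be an orthonormal basis of $\mathfrak k$ for $\langle u,v\rangle=-\operatorname{tr}(\ad u\ad v)$. The matrices $a_i=\ad e_i$ are skew-symmetric and linearly independent, and they generate $\End(\mathfrak k)$ by Burnside's theorem. There are matrices $U_0,\dots,U_\nu$ with
\[
\sum_\sigma\sgn(\sigma)\,U_0a_{\sigma(1)}U_1\cdots a_{\sigma(\nu)}U_\nu\ne0 .
\]
Indeed, if the $U_j$ are suitable matrix units, the sum is a matrix unit times any prescribed $\nu\times\nu$ minor formed from the entries of $a_1,\dots,a_\nu$. By linearity we may take the $U_j$ to be words in the $a_i$. We obtain a multilinear polynomial $\Phi(z_1,\dots,z_\nu;w_1,\dots,w_b)$, alternating in $z$, such that
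\[
\Phi_I=\Phi(a_1,\dots,a_\nu;a_{i_1},\dots,a_{i_b})
\]
is nonzero for some $I=(i_1,\dots,i_b)$. Let $\Phi^*$ be $\Phi$ with all words reversed, and put $\Psi=\Phi(z;w)\Phi^*(z';w')$. Substituting $z=z'=(a_1,\dots,a_\nu)$ and $w=w'=(a_{i_1},\dots,a_{i_b})$ in $\Psi$ and summing over $I$, we get
\[
T=\pm\sum_I\Phi_I\Phi_I^{\mathsf T}\ne0 .
\]

It remains to place the variables $w_j,w_j'$ in blocks. For a multilinear polynomial $\Theta$ alternating in $z$, and for two new variables $u,v$, put
\[
\Theta^{u,v}=\sum_{i=1}^\nu\Theta\bigl(z_1,\dots,[u,[v,z_i]],\dots,z_\nu;\dots\bigr).
\]
This polynomial is again multilinear, and it is alternating in every block in which $\Theta$ is. An alternating $\nu$-linear map on $\mathfrak k$ is a multiple of the determinant. Hence $\Theta^{u,v}=-\langle u,v\rangle\Theta$ when all variables take values in $\ad\mathfrak k\cong\mathfrak k$.

Apply this operation to $\Psi$ successively, with new pairs $(u_{ji},v_{ji})$, $1\le j\le b$, $2\le i\le\nu$. Put $u_{j1}=w_j$ and $v_{j1}=w'_j$. For each $j$, alternate over $u_{j1},\dots,u_{j\nu}$ and, separately, over $v_{j1},\dots,v_{j\nu}$. The result $f$ is balanced. For any bilinear map $\beta$ on $\mathfrak k$ we have
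\[
\sum_{\sigma,\tau}\sgn(\sigma\tau)\,\beta(e_{\sigma(1)},e_{\tau(1)})\prod_{i\ge2}\langle e_{\sigma(i)},e_{\tau(i)}\rangle=(\nu-1)!\sum_i\beta(e_i,e_i).
\]
So the value of $f$, with $a_1,\dots,a_\nu$ in every block, is $\pm((\nu-1)!)^bT\ne0$. A change of basis of $\mathfrak k\otimes\mathbb C$ multiplies this value by a power of its determinant. Therefore the value commutes with the adjoint group, and it is a scalar by Schur's lemma. It also follows that $f$, with a basis of $\ad\mathfrak s$ in every block, acts on $\mathfrak s$ as a nonzero scalar. Taking $Y\in W_{-1}$ in \eqref{eq:B} proves the claim.

\emph{Step 3: passing to scalars.} The linear span of the values of $B$ contains $\Id$ and is invariant under conjugation by $GL(d,\R)$. Hence it is $\R\Id$ or $\End(\R^d)$. In the first case we are done. In the second case we use the theorem of E.~Formanek \cite{Formanek}: there is a noncommutative polynomial without constant term whose values on $d\times d$ matrices are scalar and not all zero. For each of its variables substitute a sum of $d^2$ copies of $f$, all in separate sets of variables. Each such sum realises every matrix in \eqref{eq:B}, so the resulting polynomial has the required property.
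\end{proof}

\begin{definition}
For a closed Lie subalgebra $\g\subset\X S$, the \emph{algebra of multipliers} is $A(\g)=\{a\in C^\infty(S):a\g\subset\g\}$.
\end{definition}

This is a closed subalgebra of $C^\infty(S)$ containing the constants. If $X\in\g$ and $a\in A(\g)$, then $Xa\in A(\g)$, because $(Xa)Y=[X,aY]-a[X,Y]$.

\begin{proposition}\label{prop:mult}
Let $S$ be a closed manifold and $\g\subset\X S$ a closed Lie subalgebra which is $3$-jet generating at every point. Put $A=A(\g)$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For every nonzero $v\in TS$ there is $a\in A$ with $da(v)\ne0$.
\item If some $X\in\g$ vanishes at $p$ but not at $q$, then $A$ separates $p$ and $q$.
\item If $A$ separates all points, then $\g=\X S$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The operator $f(\ad X_1,\dots,\ad X_r)$ of Proposition \ref{prop:raz} does not depend on coordinates, and it preserves $\g$ if all $X_i\in\g$. So it is multiplication by an element of $A$. Work in a chart centred at the base point of $v$. The derivative of $\varphi(j^2X_1,\dots,j^2X_r)$ along $v$ depends only on the $3$-jets of the $X_i$ at $0$. Suppose it vanishes for all $3$-jets. By translation invariance, $\varphi(j^2X_1,\dots,j^2X_r)$ is then constant on the line $\R v$ for all vector fields $X_i$ on $\R^d$. This is impossible: the $X_i$ can vanish near $0$ and have arbitrary $2$-jets at the point $v$. Since $\g$ realises all $3$-jets, (1) follows.

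(2) Choose $a\in A$ with $Xa(q)\ne0$. The function $Xa\in A$ vanishes at $p$.

(3) We follow Nachbin \cite{Nachbin}. By (1) and compactness, finitely many elements of $A$ give an embedding of $S$ in a Euclidean space. Polynomials are $C^\infty$-dense on its image, so $A=C^\infty(S)$. Thus $\g$ is a $C^\infty(S)$-module spanning every tangent space, and a partition of unity gives $\g=\X S$.
\end{proof}

For holonomy algebras, the hypotheses can be weakened. Call a closed Lie subalgebra $\g\subset\X S$ \emph{homogeneous} if it spans every tangent space and is preserved by the flows of its elements. If $S$ is connected, these flows generate a transitive group. The next statement is a special case of \'E.~Cartan's classification of transitive Lie algebras (see \cite{SS}), combined with compactness.

\begin{proposition}\label{prop:cartan}
Let $\g\subset\X{\mathbb S^d}$ be homogeneous and $1$-jet generating at one point, and let $\dim\g>d^2+2d$. Then $\g$ is $3$-jet generating at every point.
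\end{proposition}

\begin{proof}
By transitivity, the $k$-jets of the elements of $\g$ form a smooth vector bundle for each $k$. In a chart centred at a point $p$, let $L_k\subset W_k$ be the space of weight $k$ terms of those elements of $\g$ which have no terms of lower weight. Then $[L_k,L_l]\subset L_{k+l}$, $L_{-1}=W_{-1}$ and $L_0=W_0=\mathfrak{gl}(d,\R)$. We must show that $L_1=W_1$ and $L_2=W_2$.

Suppose that $L_1\subset\mathfrak p$ and $L_2=0$. Then the $3$-jet of $X\in\g$ is a linear function of its $2$-jet, depending smoothly on the point. So $j^2X$ satisfies a linear differential equation along every curve, and $X$ is determined by $j^2_pX$. This gives $\dim\g\le d^2+2d$, a contradiction. If $d=1$, then $W_1=\mathfrak p$, so $L_2=W_2$ and $L_1\supset[W_{-1},W_2]=W_1$, as required.

Let $d\ge2$. For $k\ge1$, the $W_0$-module $W_k$ is the sum of two nonisomorphic irreducible modules: the divergence-free fields $W_k'$ and the polynomial multiples of $\mathsf e$. Suppose that $L_1\subset\mathfrak p$, and let $Y\in L_2$. All $\partial_iY$ are multiples of $\mathsf e$, so $Y=q\,\mathsf e$ by Euler's identity. Then each $q\,\partial_i$ is a multiple of $\mathsf e$, so $q=0$. This is the case excluded above. Hence $L_1=W_1'$ or $L_1=W_1$.

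Suppose that $L_1=W_1'$; by transitivity this holds at every point. Fix a positive density $\mu$. For each $p$ choose $X\in\g$ with $X(p)=0$ and $DX(p)=\Id$, and put
\[
\theta_p=d(\dv_\mu X)_p .
\]
The difference of two choices has leading term in $W_1'$, so $\theta$ is a well-defined smooth $1$-form. Replacing $\mu$ by $e^a\mu$ replaces $\theta$ by $\theta+da$. Thus $d\theta$ depends only on $\g$ and is preserved by its flows. For $X$ as above, $0=(\mathcal L_Xd\theta)_p=2(d\theta)_p$, so $\theta$ is closed. As $H^1(\mathbb S^d;\R)=0$, we can choose $\mu$ with $\theta=0$, and this $\mu$ is unique up to a constant factor. The flows of $\g$ therefore multiply $\mu$ by constants. These constants equal $1$, since the total mass is finite. This contradicts $\dv_\mu X(p)=d$.

Hence $L_1=W_1$, and the submodule $L_2$ contains
\[
[x_1^2\partial_2,x_2^2\partial_1]=2x_1^2x_2\partial_1-2x_1x_2^2\partial_2,\qquad
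[x_1^2\partial_1,x_1x_2\partial_1]=-x_1^2x_2\partial_1 .
\]
The first field is divergence-free and the second is not, so $L_2=W_2$.
\end{proof}

\begin{proposition}\label{prop:far}
Let $\g\subset\X{\mathbb S^d}$ be homogeneous and $3$-jet generating at every point. Suppose that $\g$ spans $T_p\mathbb S^d\oplus T_q\mathbb S^d$ whenever the round distance of $p$ and $q$ is at least $1$. Then $\g=\X{\mathbb S^d}$.
\end{proposition}

\begin{proof}
Write $p\sim q$ if $a(p)=a(q)$ for all $a\in A(\g)$. This is a closed equivalence relation, preserved by the flows of $\g$. By Proposition \ref{prop:mult}, its classes are finite and have diameter less than $1$. By transitivity they all have the same cardinality $k$.

Let $X_1,\dots,X_d\in\g$ form a basis at $p$. By Proposition \ref{prop:mult}(2), they form a basis at every $q\sim p$. So the maps $\lambda\mapsto\exp(\sum\lambda_iX_i)(q)$, $q\sim p$, are local parametrisations, and for each $\lambda$ their values form one class. It follows that $Q=\mathbb S^d/{\sim}$ is a closed manifold and the projection $\pi$ is a $k$-sheeted covering.

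Assign to each class the normalised sum of its points in $\R^{d+1}$. This defines a continuous map $\kappa\colon Q\to\mathbb S^d$ with $\langle\kappa(\pi(p)),p\rangle>0$. Hence $\kappa\circ\pi$ is homotopic to the identity. Passing to $H_d(\,\cdot\,;\mathbb Z)$, we see that $Q$ is orientable and that $k$ divides $1$. Now apply Proposition \ref{prop:mult}(3).
\end{proof}

\section{Perturbations of high order}\label{sec:pert}

Fix a chart centred at $x_0$ and linearly independent vectors $v,u\in\R^n$. Let $c$ be either the line $t\mapsto tv$ or the geodesic of $F$ with $c(0)=x_0$ and $\dot c(0)=v$. Put
\begin{equation}\label{eq:xi}
\xi_k=\frac{d^{k-2}}{dt^{k-2}}\Big|_{t=0}P_t^*R\bigl(\dot c(t),u\bigr)\in\X{\I_{x_0}},\qquad k\ge2 .
\end{equation}

\begin{proposition}\label{prop:pert}
Let $k\ge2$ and $y_0\in\I_{x_0}$, and let $\eta$ be a finite jet at $y_0$ of a vector field on $\I_{x_0}$. There is a smooth function $\Pi(x,y)$, $2$-homogeneous in $y\neq0$ and a homogeneous polynomial of degree $k$ in $x$, with the following property. Replacing $E$ by $E+\varepsilon\Pi$ near $x_0$ leaves $\xi_2,\dots,\xi_{k-1}$ unchanged and adds $\varepsilon\eta$ to the jet of $\xi_k$ at $y_0$.
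\end{proposition}

\begin{proof}
For a covector $\ell$ and a $2$-homogeneous function $h(y)$, put
\[
w_\ell(h)=\tfrac12\,g(x_0,y)^{-1}\bigl(\ell(y)\,d_yh-h\,\ell\bigr).
\]
Take any $\Pi$ of the stated form. By \eqref{eq:G}, the perturbation changes $G$ by
\[
\varepsilon\sum_aw_{dx^a}(\partial_{x^a}\Pi)+O(|x|^k).
\]
Here the remainders are smooth functions vanishing to the indicated order. So $G$ and $N$ change by $O(|x|^{k-1})$, and $c$, $\dot c$, $P_t$ change by $O(t^k)$. In \eqref{eq:R}, only the $x$-derivatives of $N$ change at order $|x|^{k-2}$. Therefore $\xi_2,\dots,\xi_{k-1}$ are unchanged, and $\xi_k$ changes by $\varepsilon\rho$, where $\rho$ depends linearly on $(v\cdot\partial_x)^{k-2}\Pi$. The latter can be any quadratic form in $x$ with $2$-homogeneous coefficients. If it equals $\frac12\beta(x,x)h(y)$, with $\beta$ a symmetric bilinear form, then
\[
\rho=D_vw_{\beta(u,\cdot)}(h)-D_uw_{\beta(v,\cdot)}(h),
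\]
where $D$ denotes differentiation in $y$. We must show that these fields span all jets at $y_0$.

The expression for $\rho$ is bilinear and alternating in $v,u$, so we may change the basis of their plane. We can thus assume that $v$ is a unit vector orthogonal to $y_0$ with respect to $g(x_0,y_0)$. For any $\ell$ with $\ell(v)=0$ there is $\beta$ with $\beta(v,\cdot)=0$ and $\beta(u,\cdot)=\ell$. It gives $\rho=D_vw_\ell(h)$.

Choose linear coordinates on $T_{x_0}M$ with $v=e_1$, $y_0=e_n$ and $g(x_0,y_0)=\Id$. Use the chart $z=(y^1,\dots,y^d)/y^n$ on $\I_{x_0}$. Near $y_0$ let $h=(y^n)^2\psi(z)$, where $\psi$ is a homogeneous polynomial of degree $p\geq1$. On the hyperplane $y^n=1$ we have
\begin{align*}
2w_{dy^n}(h)&=\operatorname{grad}\psi+O(|z|^p),\\
2w_{dy^a}(h)&=z^a\operatorname{grad}\psi-\psi\,e_a+O(|z|^{p+1}),\qquad 2\le a\le d,
\end{align*}
with the Euclidean gradient in $z$. Apply $D_v=\partial/\partial z^1$ and put $\phi=\partial\psi/\partial z^1$. This is an arbitrary homogeneous polynomial of degree $p-1$. The leading terms of the resulting vector fields on $\I_{x_0}$ are, respectively,
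\[
\operatorname{grad}\phi\quad(p\ge2)\qquad\text{and}\qquad z^a\operatorname{grad}\phi-\phi\,e_a=\operatorname{grad}(z^a\phi)-2\phi\,e_a .
\]
Every homogeneous polynomial vector field is the sum of a gradient and a field with zero first component. So the leading terms span all such fields, in every degree. Induction on the order of the jet completes the proof.
\end{proof}

\begin{definition}
We call $F$ \emph{rich} at a nonzero vector $y_0\in T_{x_0}M$ if, for some chart and some $u$, the fields $\xi_2,\dots,\xi_{d^2+d+1}$ formed along the geodesic with $\dot c(0)=y_0$ have linearly independent $1$-jets at $y_0$.
\end{definition}

These $1$-jets then form a basis of the space of $1$-jets at $y_0$.

\begin{remark}\label{rem:rich}
The metrics which are rich at a given $y_0$ are $C^\infty$-dense in $\F$. Indeed, apply Proposition \ref{prop:pert} successively for $k=2,\dots,d^2+d+1$, multiplying $\Pi$ by a cut-off function of $x$. At step $k$, an arbitrarily small $\varepsilon$ moves the $1$-jet of $\xi_k$ out of the span of the preceding ones.
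\end{remark}

\section{$C^3$-small perturbations}\label{sec:stab}

In this section, neighbourhoods of a metric refer to the compact-open $C^3$-topology.

\begin{proposition}\label{prop:tuples}
Suppose that $\h_x(F)=\X{\I_x}$, and let $K\subset(\I_x)^l$ be a compact set of tuples of distinct points. For all $F'$ in a neighbourhood of $F$, the algebra $\h_x(F')$ spans $T_z(\I_x)^l$ at every $z\in K$.
\end{proposition}

\begin{proof}
Let $z\in K$. The space $\mathfrak t_x(F)$ is dense, so it spans $T_z(\I_x)^l$. Concatenating $ld$ one-parameter families, we obtain contractible loops $c_\lambda$, with $\lambda$ in a small closed ball of $\R^{ld}$, such that $\lambda\mapsto P_{c_\lambda}(z)$ is an embedding.

The connection of $F'$ tends to that of $F$ locally uniformly as $F'\to F$. By Gronwall's inequality, the map $\lambda\mapsto P'_{c_\lambda}(z')$ is uniformly close to this embedding when $(F',z')$ is close to $(F,z)$. By Brouwer degree theory, its image has nonempty interior. By Sard's theorem, it has a regular point $\lambda_0$. The partial derivatives of $(P'_{c_{\lambda_0}})^{-1}P'_{c_\lambda}$ at $\lambda_0$ belong to $\mathfrak t_x(F')$ and span $T_{z'}(\I_x)^l$. Compactness of $K$ finishes the proof.
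\end{proof}

\begin{proposition}\label{prop:onejet}
Suppose that $F$ is rich at $y_0\in T_{x_0}M$. For all $F'$ in a neighbourhood of $F$, the algebra $\h_{x_0}(F')$ is $1$-jet generating at $y_0$.
\end{proposition}

\begin{proof}
For $v\in T_{x_0}M$, let $c_s$ be the geodesic with initial velocity $y_s=y_0+sv$, and let $J$ be the Jacobi field of this variation. Choose $T>0$ so that $c=c_0$ stays in the chart on $[0,T]$ and $v\mapsto J(t)$ is bijective for $0<t\le T$. With $\zeta_t$ from \eqref{eq:zeta}, put
\[
Z_{t,v}=\int_0^t\zeta_\tau\,d\tau\in\h_{x_0}(F).
\]
By \eqref{eq:var}, $\partial_t^2Z_{t,v}=-P_t^*R(\dot c(t),J(t))$. So the span of the $1$-jets of the fields $Z_{t,v}$ at $y_0$ contains the $1$-jets of $P_t^*R(\dot c(t),u)$ for all $u$ and $0<t<T$. Hence it contains those of all the $\xi_k$. Since $F$ is rich, finitely many of the $Z_{t,v}$ give a basis of the $1$-jets at $y_0$. It suffices to prove that, for fixed $t$ and $v$, the jet $j^1_{y_0}Z_{t,v}$ is a continuous function of the metric.

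\emph{Step 1: a formula for the $1$-jet.} Homogeneity of $G$ gives
\[
y^j\,\partial_{y^k}N^i_j=N^i_k,\qquad y^j\,\partial_{y^k}\partial_{y^l}N^i_j=0 .
\]
We have $P_{s,t}(y_s)=\dot c_s(t)$. Differentiate the equation of parallel translation twice with respect to the initial value. The first identity shows that $A_{s,t}=DP_{s,t}(y_s)$ solves
\begin{equation}\label{eq:A}
\partial_tA_{s,t}=-N(c_s,\dot c_s)A_{s,t},\qquad A_{s,0}=\Id .
\end{equation}
The second shows that $D^2P_{s,t}(y_s)$ solves a homogeneous linear equation with zero initial value, so it vanishes. As $P_{s,t}$ is $1$-homogeneous,
\[
P_{s,t}(y)=A_{s,t}\,y+O(|y-y_s|^3).
\]
Write $A_t=A_{0,t}$. Substituting in \eqref{eq:zeta}, we obtain $\zeta_t(y)=\Lambda_ty+O(|y-y_0|^2)$, where
\begin{equation}\label{eq:Lambda}
\Lambda_t=A_t^{-1}\,\partial_s|_0A_{s,t}+A_t^{-1}\Gamma_tA_t,\qquad
(\Gamma_t)^i_k=(\partial_{y^k}N^i_j)(c,\dot c)\,J^j .
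\end{equation}
Moreover, \eqref{eq:A} gives
\begin{equation}\label{eq:dA}
A_t^{-1}\,\partial_s|_0A_{s,t}=-\int_0^tA_\tau^{-1}\bigl(J^k\,\partial_{x^k}N+\dot J^k\,\partial_{y^k}N\bigr)(c,\dot c)\,A_\tau\,d\tau .
\end{equation}
Thus $j^1_{y_0}Z_{t,v}$ is determined by the matrix $\int_0^t\Lambda_\tau\,d\tau$.

\emph{Step 2: continuity.} Let a sequence of metrics converge to $F$ in $C^3$. Their coefficients $G$ converge in $C^1$, and their coefficients $N$ converge in $C^0$. By the geodesic equation, its linearisation and \eqref{eq:A}, the functions $c$, $\dot c$, $J$, $\dot J$, $A_t$ and $A_t^{-1}$ converge in $C^1([0,T])$.

The first derivatives of $N$ need not converge. However, let $\partial$ be any of the derivatives $\partial_{x^k},\partial_{y^k}$. By \eqref{eq:N},
\[
\partial N^i_j=\mathcal G(b^i_j)+a^i_j,\qquad b^i_j=\tfrac12\,g^{il}\,\partial g_{lj},
\]
where $a^i_j$ and $b^i_j$ are continuous functions of the $3$-jet of the metric. Here we use that the coefficients of $[\partial,\mathcal G]$ involve only first derivatives of $G$. Along the geodesic, $\mathcal G(b^i_j)=\frac d{dt}b^i_j$. So for any function $\theta$,
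\[
\int_0^t\theta\,\partial N^i_j\,d\tau=\bigl[\theta\,b^i_j\bigr]_0^t+\int_0^t\bigl(\theta\,a^i_j-\dot\theta\,b^i_j\bigr)\,d\tau .
\]
If the functions $\theta$ converge in $C^1$, these integrals converge uniformly in $t$. The entries of \eqref{eq:dA} and of $\int_0^tA_\tau^{-1}\Gamma_\tau A_\tau\,d\tau$ are sums of such integrals. By \eqref{eq:Lambda}, $\int_0^t\Lambda_\tau\,d\tau$ converges to the corresponding matrix for $F$.
\end{proof}

\section{Density of Finsler metrics with maximal holonomy group}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:SW}}

A dense subspace of $\X S$ surjects onto every finite-dimensional space of jets at finitely many points, so (i) and (ii) are necessary. Conversely, if they hold, Proposition \ref{prop:mult} applied to $\overline\g$ gives $\overline\g=\X S$. \qed

\subsection{Proof of Theorem \ref{thm:local}}

Let $D$ be the dimension of the space of $3$-jets of vector fields at a point of $\R^d$. Put $K=D+4n$ and $s=K+6$. Let $V_x\subset\ihol_x(F)$ be the span of the curvature vector fields and their covariant derivatives of order less than $K$. In a chart it is spanned by the finitely many fields $\nabla_{i_1}\cdots\nabla_{i_l}R_{jk}$, $l<K$. Their $3$-jets at a point of $\I M$ depend only on the $s$-jet of $F$ there. Define $\F^*$ as the set of metrics such that, for every $x\in M$,
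\begin{enumerate}[label=(\alph*)]
\item $V_x$ is $3$-jet generating at every point of $\I_x$;
\item $V_x$ spans $T_p\I_x\oplus T_q\I_x$ for all distinct $p,q\in\I_x$.
\end{enumerate}
For $F\in\F^*$, Theorem \ref{thm:SW} shows that $\ihol_x(F)$ is dense in $\X{\I_x}$. This algebra is unchanged when $M$ is replaced by a neighbourhood of $x$, so the last assertion of the theorem follows from Property \ref{prop:hol}.

\emph{Openness.} For a finite family of vector fields on a sphere, (a) persists under $C^3$-small perturbations. So does (b), when (a) holds. For pairs outside a neighbourhood of the diagonal this follows from compactness. Near the diagonal, replace $(X(p),X(q))$ in a chart by
\[
\Bigl(X(p),\ \frac{X(q)-X(p)}{|q-p|}\Bigr).
\]
This is close to $(X(p),D_wX(p))$ with $w=(q-p)/|q-p|$, uniformly for all nearby families, and the latter pairs span by (a). Using a locally finite cover of $M$ by compact subsets of charts, we conclude that $\F^*$ is $C^s$-open.

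\emph{Density.} Over a chart of $M$, consider the $K$ fields $\xi_k=\nabla_1^{k-2}R_{12}$, $2\le k\le K+1$. They are the fields \eqref{eq:xi} for the lines parallel to $e_1$, with $u=e_2$. Consider the map sending the $s$-jet of $F$ at $p\in\I M$ to
\[
(j^3_p\xi_2,\dots,j^3_p\xi_{K+1}).
\]
It is a submersion on the jets over each $p$. Indeed, on the directions given by Proposition \ref{prop:pert}, its differential is block triangular with surjective diagonal blocks.

The $K$-tuples which fail to span a space of dimension $D$ form a finite union of submanifolds of codimension at least $K-D+1>4n$. So the jets for which the $\xi_k$ do not span all $3$-jets lie in a finite union of submanifolds of codimension greater than $4n$. Since $2d\le D$, the same holds for the pairs of jets, at distinct points $p,q$ of one fibre, for which the $\xi_k$ do not span $T_p\I_x\oplus T_q\I_x$.

We have $\dim(\I M\times\I M)=4n-2$. By the jet and multijet transversality theorems \cite[Chapter II, \S4]{GG}, the jets of the metrics in a residual set avoid all these submanifolds, for all charts of a countable atlas. These metrics belong to $\F^*$, and residual sets are dense in the strong $C^\infty$-topology. \qed

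\subsection{Proof of Theorem \ref{thm:main}}

Fix $x_0\in M$ and a nonzero $y_0\in T_{x_0}M$, and identify $\I_{x_0}$ with the round sphere. Let $\widetilde\F$ be the interior, in the compact-open $C^3$-topology, of the set of metrics with $\h_{x_0}=\X{\I_{x_0}}$. It is open in every $C^m$-topology, $m\ge3$, and its elements have maximal holonomy by Property \ref{prop:hol}.

By Theorem \ref{thm:local} and Remark \ref{rem:rich}, the metrics in $\F^*$ which are rich at $y_0$ are $C^\infty$-dense. We show that every such metric $F$ lies in $\widetilde\F$. We know that $\h_{x_0}(F)=\X{\I_{x_0}}$. Apply Proposition \ref{prop:onejet}, and apply Proposition \ref{prop:tuples} to three compact sets: the whole sphere, one tuple of $d+3$ distinct points, and the set of pairs at distance at least $1$. For every $F'$ in a $C^3$-neighbourhood of $F$, the algebra $\g=\h_{x_0}(F')$ then has the following properties:
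\begin{enumerate}[label=(\roman*)]
\item it is $1$-jet generating at $y_0$;
\item it spans every tangent space, so it is homogeneous by Property \ref{prop:hol};
\item its dimension is at least $d(d+3)>d^2+2d$;
\item it spans $T_p\I_{x_0}\oplus T_q\I_{x_0}$ for all $p,q$ at distance at least $1$.
\end{enumerate}
By Proposition \ref{prop:cartan}, $\g$ is $3$-jet generating at every point. By Proposition \ref{prop:far}, $\g=\X{\I_{x_0}}$. Hence $F\in\widetilde\F$, and $\widetilde\F$ is dense.

It remains to treat noncontractible loops. Join the Berwald connection to the Levi-Civita connection of a Riemannian metric by a segment of homogeneous connections. This gives an isotopy from $P_c$ to a diffeomorphism induced by a linear map, whose determinant is positive exactly when $c$ preserves orientation. So $P_c\in\Diff_0(\I_x)$ in that case, and $P_c\in r\Diff_0(\I_x)$ otherwise. Both cosets are closed, and the description of $\overline{\Hol_x(F)}$ follows. \qed

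\subsection{Proof of Theorem \ref{thm:sharp}}

(a) Fix a complete Riemannian metric on $M$. The loops at $x$ of length at most $L$ stay in a compact set. By Gronwall's inequality, the derivatives of any given order of their translations $P_c$ and $P_c^{-1}$ are uniformly bounded. By the Arzel\`a--Ascoli theorem, these translations form a relatively compact subset of $\Diff(\I_x)$. This group is locally homeomorphic to an infinite-dimensional Fr\'echet space, so its compact subsets are nowhere dense. Letting $L=1,2,\dots$, we see that $\Hol_x(F)$ is meagre. By Baire's theorem it cannot contain the open set $\Diff_0(\I_x)$.

(b) Fix a Diophantine vector $\omega\in\R^n$. We use the Kolmogorov--Arnold--Moser theorem \cite{SZ,Salamon} in the following form: if a smooth Lagrangian on $\mathbb T^n\times\R^n$ is sufficiently $C^\infty$-close to $\frac12|y|^2$ on a fixed neighbourhood of $\mathbb T^n\times\{\omega\}$, then there is a smooth diffeomorphism of $\mathbb T^n$ mapping all lines $t\mapsto x+t\omega$ to extremals. It applies to $E=\frac12F^2$ for all $F$ in a $C^\infty$-neighbourhood of the Euclidean metric.

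Use this diffeomorphism as a coordinate system, so that the lines $x+t\omega$ are geodesics. They are dense, so $F(x,\omega)$ is constant, and after rescaling $\omega$ it equals $1$. By the Euler--Lagrange equation, the covector $\alpha=d_yE(x,\omega)$ is constant along these lines, hence constant. Also $\alpha(\omega)=1$. On the half-space $\alpha(y)>0$, write $y=\alpha(y)(\omega+z)$ with $z\in\ker\alpha$. Then
\[
F=\alpha(y)f(x,z),\qquad f(x,z)=1+\tfrac12H_x(z,z)+O(|z|^3),
\]
and strong convexity of $F$ means that the Hessian of $f$ in $z$ is positive definite.

Choose a smooth function $\chi_\varepsilon\colon[0,\infty)\to[0,1]$, equal to $1$ near $0$ and supported in $[0,\varepsilon]$, with $|t\chi_\varepsilon'(t)|+|t^2\chi_\varepsilon''(t)|\le\varepsilon$. A slowly varying function of $\log t$ will do. Replace $f$ by
\[
f_\varepsilon=f+\tfrac12\chi_\varepsilon(|z|)\bigl(|z|^2-H_x(z,z)\bigr).
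\]
For $|z|\le\varepsilon$, its Hessian is $(1-\chi_\varepsilon)H_x+\chi_\varepsilon\Id+O(\varepsilon)$. For small $\varepsilon$ we thus obtain Finsler metrics $F_\varepsilon$, and $F_\varepsilon\to F$ in $C^1$. The $2$-jet of $F_\varepsilon$ in $y$ at $y=\omega$ does not depend on $x$. By \eqref{eq:G} and \eqref{eq:N}, the coefficients of $F_\varepsilon$ satisfy $G(x,\omega)=0$ and $N(x,\omega)=0$. So the constant field $\omega$ is parallel along every curve, and the holonomy group of $F_\varepsilon$ fixes it. \qed

\begin{remark}
The holonomy of a reversible metric commutes with $y\mapsto-y$, so it is never maximal. The proof of Theorem \ref{thm:main} nevertheless applies within the class of reversible metrics, with $\I_x$ replaced by the projective space $\mathbb P(T_xM)$. In Proposition \ref{prop:pert} one takes $h$ even. Proposition \ref{prop:cartan} uses only that the fibre is closed and connected, with $H^1(\,\cdot\,;\R)=0$ when $d\ge2$. In Proposition \ref{prop:far} one replaces the distance $1$ by a small constant and $\kappa$ by the Riemannian centre of mass. If $d$ is even, the degree argument is replaced by the observation that $k$ divides $\chi(\R P^d)=1$. Thus, for a $C^3$-open and $C^\infty$-dense set of reversible metrics, the restricted holonomy group induces a dense subgroup of $\Diff_0(\mathbb P(T_xM))$.
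\end{remark}

\end{document}
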